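# Degenerate Venttsel problems with discontinuous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove coercive Sobolev estimates and strong solvability for linear and quasilinear Venttsel problems with *VMO* coefficients, without assuming that the boundary operator is elliptic. The boundary diffusion may vanish or change its rank on arbitrary sets. Its degenerate part is required to be $C^1$. We show that Lipschitz continuity is insufficient for every $p\in(1,\infty)$.

## 1. Introduction

We consider a uniformly elliptic nondivergence equation in a bounded domain $\Omega\subset\mathbb R^n$, coupled with a boundary condition
$$-\alpha^{ij}d_id_ju+\ell^iD_iu+\dots=g,$$
where $d_i$ are tangential derivatives. Conditions of this kind were found by Venttsel [25] in his description of Markov processes in a domain. There the matrix $\alpha$ is only positive *semidefinite*. In models of a body coated by a thin film, $\alpha$ vanishes where the film does.

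Apushkinskaya, Nazarov, Palagachev and Softova [1] developed the Sobolev theory for principal coefficients of vanishing mean oscillation (*VMO*), building on [7, 8]. They proved a coercive estimate in $V_{p,q}=W^2_p(\Omega)\cap W^2_q(\partial\Omega)$, solvability of the linear problem, and solvability of quasilinear problems with quadratic gradient growth. The parabolic counterpart is [2]. Both papers need a uniformly positive $\alpha$, since they treat the normal derivative as a lower-order term. The opposite case $\alpha\equiv0$ is the oblique derivative problem, studied in [10, 17].

Degenerate conditions have been studied for more regular coefficients. We mention the classical theory of Luo and Trudinger [15, 16], the pseudodifferential approach [21, 23], and the quasilinear results [4, 5, 18], where $\alpha$ vanishes on a part of the boundary. Two questions are left open in [1, Section 5]. One is *complete* degeneration ($\alpha=0$ on a set) with discontinuous principal coefficients. The other is *partial* degeneration ($\alpha\neq0$ has a kernel).

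We extend the main theorems of [1] to a class containing both cases. We take $\alpha=S+R$, where $S$ is any positive semidefinite $C^1$ matrix field. The term $R$ may be discontinuous, and is supported where the eigenvalues of $S$ are comparable. The field $\ell$ is transversal where $S$ degenerates. In particular we allow:

* $\alpha=\tau A$, with any $C^1$ function $\tau\ge0$ and a uniformly elliptic $A\in VMO$;
* any $\alpha\in C^1$ with $\alpha\geq0$, without rank or bracket conditions.

Theorems 3.1 and 3.6 give the coercive estimate and solvability for the whole range of exponents in [1]. Theorem 4.1 gives quasilinear solvability. For $\tau\equiv1$ these statements recover Theorems 3.1, 3.4 and 4.6 of [1]. The examples of Section 5 show that $S$ cannot be merely Lipschitz and that the restriction on the support of $R$ cannot be dropped.

The quasilinear theorem has some limitations. As in [1], the principal coefficients do not depend on the gradient. In the region of partial degeneration the boundary condition is linear in the derivatives of $u$, and nearby we ask for slightly more integrability of the interior data.

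In the linear proof the normal derivative is the coercive term. We test the Littlewood–Paley blocks $v$ of the trace with $|v|^{p-2}v$, as is customary in fluid dynamics. Here we use the convexity inequality of Córdoba and Córdoba [9] and D. Li's modification of a Lévy kernel at low frequencies [14]. A $C^1$ version of Oleinik's inequality [20] controls the commutator with $S$. The quasilinear proof combines Aleksandrov-type arguments, in the spirit of [3, 4, 15], with the two-point method of Ishii and Lions [12].

Section 2 contains the known tools and the half-space estimate. Sections 3 and 4 treat the linear and the quasilinear problem. Section 5 contains the counterexamples.

## 2. Auxiliary results

### 2.1. Notation and conventions

Throughout, $n\ge3$ and $\Gamma=\partial\Omega$ is smooth; see Remark 3.7 for $C^{1,1}$ domains. We write $\mathbf n$ for the outward normal, $\Pi=I-\mathbf n\otimes\mathbf n$, $du=\Pi Du$, and $d^2u$ for the Hessian on $\Gamma$. All coefficient matrices are symmetric, and those on $\Gamma$ annihilate $\mathbf n$. Thus $\alpha:d^2u=\alpha^{ij}d_id_ju$. The mean value over $E$ is $\langle\cdot\rangle_E$. The letter $\omega$ denotes bounded nondecreasing functions with $\omega(0+)=0$.

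We fix $0<\nu\le1/(n-1)$ and, as in [1], exponents with
$$1<p\le\frac{nq}{n-1}<p^*,\qquad q>1. \tag{2.1}$$
Here $p^*=np/(n-p)$ if $p<n$, and $p^*=\infty$ otherwise. We also fix $\tilde q>q$ with $n\tilde q/(n-1)<p^*$. Put $s=1-1/p$, and let $|\cdot|_\sigma$ be the norm of $W^\sigma_p$ on the boundary. On bounded smooth domains of dimension $n-1$ we have [24]
$$W^2_q\subset W^{1+s}_p,\qquad W^1_q\subset W^s_p\Subset L^{\tilde q}. \tag{2.2}$$
If $S$ is Lipschitz and $u\in W^1_p(\Gamma)$, the distribution $S:d^2u$ is defined by one integration by parts.

### 2.2. Known estimates

Let $\nu I\le a\le\nu^{-1}I$.

**(K1)** [7, 8]. Let $a\in VMO$ in a smooth bounded domain, and let $1<m<\infty$. The Dirichlet problem for $a:D^2u=f\in L^m$ with boundary data in $W^{2-1/m}_m$ is uniquely solvable in $W^2_m$. The global and interior estimates hold, and their constants depend on $a$ only through $\nu$ and the *VMO*-modulus. A solution in $W^2_{m_1,\rm loc}$ with $m_1>1$ belongs to $W^2_{m,\rm loc}$.

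**(K2)** [1, Theorem 3.6 and Corollary 3.7]. Consider the operators $-a:D^2+b\cdot D+c$ and $-\alpha:d^2+\beta\cdot D+\gamma$. Let $\alpha$ be uniformly elliptic, $c\ge0$, $\beta\cdot\mathbf n\ge0$ and $\gamma\ge\gamma_0>0$. If $b\in L^n$ and $\Pi\beta\in L^{n-1}$, every subsolution in $V_{n,n-1}$ of the homogeneous problem is nonpositive. If $a,\alpha\in VMO$ and all coefficients are bounded, the pair is an isomorphism $V_{m,m}\to L^m(\Omega)\times L^m(\Gamma)$ for $m>n$.

**(K3)** The growth lemma [13, 22]. Let $0\le v\in W^2_n$ satisfy
$$a:D^2v\le b|Dv|+\Phi \tag{2.3}$$
in $\Omega\cap B_{4\rho}$, with $\|b\|_n$ small. Suppose that $v\ge k$ on $\Gamma\cap B_{4\rho}$ (which may be empty) and that $|\{v<k\}\cap\Omega\cap B_\rho|\le\frac34|B_\rho|$. Then $v\ge ck-C\rho\|\Phi\|_n$ in $\Omega\cap B_{2\rho}$.

**(K4)** [19, Proposition 2.1, Theorem 2.3 and Remark 3]. Let $O=\{|x'|<1,\ 0<x_n<h\}$ and $n_1>n$. Let $w\in W^2_n(O)$ satisfy $-a:D^2w\le b|Dw|+\Phi$, with $\|b\|_{n_1}$ small. If $w\le0$ on $\partial O$ and $w(0)=0$, then $w(0,x_n)\le C\|\Phi\|_{n_1}x_n$.

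### 2.3. An estimate in the half-space

**Lemma 2.1.** *Let $a\in VMO(\mathbb R^n_+)$, $\nu I\le a\le\nu^{-1}I$. Let $S\ge0$ be a bounded matrix field on $\mathbb R^{n-1}$ whose gradient is bounded and has modulus of continuity $\omega$. Let $\ell=(\ell',-\ell_0)$ be bounded and Lipschitz, with $\ell_0\ge\nu$. Suppose that $u\in W^2_p(\mathbb R^n_+)$ has bounded support and trace $\phi$, and that for some $\lambda\ge0$*
$$-a:D^2u=f,\qquad -S:D^2\phi+\ell\cdot Du+\lambda\phi=g\in W^s_p .$$
*Put $N=\|u\|_{W^2_p}$. Then for every $\varepsilon>0$*
$$|SD\phi|_s\le\varepsilon(|g|_s+N)+C_\varepsilon\|\phi\|_p, \tag{2.4}$$
$$|\phi|_{1+s}\le C(\|f\|_p+|g|_s)+\varepsilon N+C_\varepsilon\|\phi\|_p. \tag{2.5}$$
*The constants depend on the coefficients only through the stated bounds and moduli. They do not depend on $\lambda$.*

*Proof.* Points of $\mathbb R^n_+$ are written $(x,t)$. Let $P_k$ be the Littlewood–Paley projections in $x$, with real kernels $\psi_k=2^{k(n-1)}\psi(2^k\cdot)$ and $\operatorname{supp}\hat\psi\subset\{1/2\le|\xi|\le2\}$. Put $v_k=P_k\phi$. For a sequence $w=(w_k)$ put
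$$[w]=\Big(\sum_{k\ge k_0}2^{ksp}\|w_k\|_p^p\Big)^{1/p}.$$
Below $k\ge k_0$, and $o(1)$ refers to $k_0\to\infty$.

*Step 1. The normal derivative.* Let $\bar a$ be a constant elliptic matrix with tangential block $\bar a'$. Put
$$e=(\bar a^{in})_{i<n}/\bar a^{nn},\qquad Q=\bar a'/\bar a^{nn}-e\otimes e,\qquad \varrho(\xi)=(Q\xi\cdot\xi)^{1/2}.$$
The equation $-\bar a:D^2u=F$ becomes
$$-(\partial_t+ie\cdot\xi-\varrho)(\partial_t+ie\cdot\xi+\varrho)\hat u=\hat F/\bar a^{nn}.$$
Integrating in $t$, we obtain
$$-P_k\partial_tu(x,0)=\varrho(D)v_k(x)+e\cdot Dv_k(x)+E_k(x), \tag{2.6}$$
where $\hat E_k=-(\bar a^{nn})^{-1}\hat\psi_k\int_0^\infty \exp\big(t(ie\cdot\xi-\varrho)\big)\hat F\,dt$. The corresponding kernel decays rapidly, so
$$|E_k(x)|\le C2^{-k}\sum_{j\ge0}2^{-j}\langle|F|\rangle_{B^+_{2^{j-k}}(x,0)}.$$

Let $a_k(x)$ be an average of $a$ over $B^+_{2^{-k}}(x,0)$ with a smooth compactly supported weight. Then $|D^ia_k|\le o(1)2^{ik}$ for $i=1,2$. At each $x$ we apply (2.6) with $\bar a=a_k(x)$ and $F=f+(a-a_k(x)):D^2u$. Denote the resulting objects by $e_k(x)$, $Q_k(x)$ and $\Lambda_k=\varrho(x,D)$.

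For fixed $j$, the mean of $|a-a_k(x)|$ over $B^+_{2^{j-k}}(x,0)$ is $o(1)$, and it is bounded uniformly in $j$. Fix $1<m<p$ and let $\mathsf M$ be the maximal operator. Hölder's inequality gives
$$2^k|E_k(x)|\le C\,\mathsf Mf(x,t)+o(1)\big(\mathsf M|D^2u|^m\big)^{1/m}(x,t),\qquad 2^{-k-1}<t<2^{-k}.$$
Since $[E]^p=\sum2^{-k}\|2^kE_k\|_p^p$, we get $[E]\le C\|f\|_p+o(1)N$.

Let $\ell_k$ be $\ell$ mollified at scale $2^{-k}$. On $\{t=0\}$ we have $\|P_k(\ell\cdot Du)-\ell_k\cdot P_kDu\|_p\le C2^{-k}N$. As $s<1$, this sequence has norm $o(1)N$.

*Step 2. The commutator with $S$.* Write $S(y)=S(x)+D_lS(x)(y-x)_l+Z(x,y)$. Then $|D_yZ|\le\omega(|x-y|)$ and $|Z|\le|x-y|\,\omega(|x-y|)$. Accordingly,
$$P_k(S:D^2\phi)=S:D^2v_k+T_k+E_k',\qquad T_k=2^{-k}D_lS:D^2P^l_k\phi ,$$
where $P_k^l$ is built from the kernel $-y_l\psi(y)$, and
$$E'_k(x)=-\int D_{y_i}\big(\psi_k(x-y)Z^{ij}(x,y)\big)\big(D_j\phi(y)-D_j\phi(x)\big)\,dy .$$
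Minkowski's inequality and the description of $W^s_p$ by differences give
$$[E']\le C|D\phi|_s\int(1+|z|)^{-n-1}|z|^s\omega(2^{-k_0}|z|)\,dz=o(1)N.$$
Also $[T]\le CN$. We have obtained
$$-S:D^2v_k+\ell_{0,k}\Lambda_kv_k+(\ell_k'+\ell_{0,k}e_k)\cdot Dv_k+\lambda v_k=G_k, \tag{2.7}$$
$$[G]\le C(\|f\|_p+|g|_s)+[T]+o(1)N\le C(|g|_s+N). \tag{2.8}$$

*Step 3. Coercivity.* Put $v=v_k$ and multiply (2.7) by $|v|^{p-2}v$. Integrating the first term by parts produces the additional drift $\operatorname{div}S$ and the term $(p-1)I_k$, where
$$I_k=\int_{\{v\ne0\}}|v|^{p-2}SDv\cdot Dv.$$
For $p<2$, use $(v^2+\eta^2)^{(p-2)/2}v$ and Fatou's lemma; this gives the inequality we need.

By mollifying $\operatorname{div}S$, we can write the total drift as $w_1+w_2$ with $|w_1|=o(1)$ and $|Dw_2|=o(1)2^k$. Bernstein's inequality for $w_1$ and integration by parts for $w_2$ bound its contribution by $o(1)2^k\|v\|_p^p$.

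To treat the nonlocal term, dilate so that $v$ has unit frequency. Then
$$\ell_{0,k}\Lambda_kv(x)=\mathrm{p.v.}\!\int\big(v(x)-v(x+y)\big)J(x,y)\,dy,\qquad J=\frac{c_n\,\ell_{0,k}(x)}{(\det Q_k)^{1/2}(Q_k^{-1}y\cdot y)^{n/2}} .$$
The kernel is even in $y$, comparable to $|y|^{-n}$, and satisfies $|D_x^2J|\le o(1)|y|^{-n}$.

Fix an even Schwartz function $J_0\not\equiv0$, with spectrum in $\{|\xi|<1/2\}$, such that $0\le J_0\le J$ for all these kernels. Since $J_0*v=0$, the part $J_0$ contributes $\|J_0\|_1\|v\|_p^p$. For $J-J_0\geq0$ we use
$$|v(x)|^{p-2}v(x)\big(v(x)-v(x+y)\big)\ge\tfrac1p\big(|v(x)|^p-|v(x+y)|^p\big).$$
After changing variables in the integrals over $|y|>\eta$ and letting $\eta\to0$, we see that this part contributes at least
$$-\frac1{2p}\int|v(x)|^p\int|2J(x,y)-J(x-y,y)-J(x+y,y)|\,dy\,dx .$$
The inner integral is at most $C\int_{\mathbb R^{n-1}}\min\{o(1)|y|^2,1\}|y|^{-n}dy=o(1)$.

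Undoing the dilation, we find $2^k\|v_k\|_p^p+I_k\le C\|G_k\|_p\|v_k\|_p^{p-1}$ for large $k_0$. Hence
$$2^k\|v_k\|_p\le C\|G_k\|_p,\qquad I_k\le C2^{-k(p-1)}\|G_k\|^p_p. \tag{2.9}$$

*Step 4. Proof of (2.4).* We claim that for every $\delta>0$
$$\|SDv_k\|_p^p\le\delta2^{kp}\|v_k\|_p^p+C_\delta2^{k(p-2)}I_k. \tag{2.10}$$
Dilate to unit frequency and put $U=SDv$, so that $|U|^2\le C\,SDv\cdot Dv$. For $p\le2$ the claim is Young's inequality, because $U=0$ a.e. on $\{v=0\}$. For $p>2$ put $W=|v|+|Dv|+|D^2v|$. Then $\|W\|_p\le C\|v\|_p$ and
$$\int|U|^p=-\int v\operatorname{div}(|U|^{p-2}SU)\le C\int|v||U|^{p-2}W .$$
The last integrand is at most $\delta W^p+C_\delta|v|^{p-2}|U|^2$: either one of $|v|/W$ and $|U|/W$ is small, or all three quantities are comparable. This proves (2.10).

By (2.9) and (2.10), $\|SDv_k\|_p\le o(1)\|G_k\|_p$. Then (2.8) gives
$$[SDv]\le o(1)(|g|_s+N). \tag{2.11}$$
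We have $\|P_k(SD\phi)-SDv_k\|_p\le C2^{-k}N$. The frequencies below $2^{k_0}$ contribute at most $C(k_0)\|D\phi\|_p$ to $|SD\phi|_s$. Interpolating this last norm gives (2.4).

*Step 5. Proof of (2.5).* Since $S\ge0$, for every unit vector $\xi$ and every $h>0$
$$|D_lS\,\xi\cdot\xi|\le\omega(h)+h^{-1}S\xi\cdot\xi .$$
Applying this to the eigenvectors of a symmetric matrix $X$ gives
$$|D_lS:X|\le C\big(\omega(h)|X|+h^{-1}|SX|\big).$$
Take $X=D^2P_k^l(v_{k-1}+v_k+v_{k+1})=D^2P^l_k\phi$. The commutator of $S$ with $DP^l_k$ is bounded on $L^p$ uniformly in $k$. Hence
$$\|T_k\|_p\le C\sum_{|j-k|\le1}\Big(\omega(h)2^j\|v_j\|_p+h^{-1}\|SDv_j\|_p+h^{-1}\|v_j\|_p\Big).$$
Choose $h$ small and then $k_0$ large. By (2.11), $[T]\le\varepsilon(|g|_s+N)+C_\varepsilon\|\phi\|_p$. Now (2.5) follows from (2.9) and the first inequality in (2.8). ∎

## 3. The linear Venttsel problem

Suppose that

**(B1)** $S\in C^1(\Gamma)$ and $S\ge0$.

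Put $\tau=\operatorname{tr}S$ and
$$\Sigma=\{x\in\Gamma:\ \tau>0,\ S\ge\nu\tau\Pi\},\qquad\Sigma_0=\Sigma\cap\{\tau\ge\nu\}.$$
We consider the operators
$$\mathcal Lu=-a:D^2u+b\cdot Du+cu,$$
$$\mathcal Bu=-\alpha:d^2u+(\ell+\tau\beta)\cdot Du+(\kappa+\tau\gamma)u,\qquad\alpha=S+R .$$

The lower-order coefficients lie in the spaces used in [1]. For a set $E$ of dimension $N$, let $\mathcal E^k_m(E)=L^{\max\{m,N/k\}}(E)$ if $m\ne N/k$. If $m=N/k$, it consists of those $h$ for which $h\log^{1-1/N}(1+|h|)\in L^m(E)$.

The space $\mathcal E^0$ is $L^q(\Gamma)$ for $p>n$, and $L^{qp^*/(p^*-qn/(n-1))}(\Gamma)$ for $p<n$. For $p=n$ it is defined by $h\log^{1-1/n}(1+|h|)\in L^q(\Gamma)$.

We assume the following.

**(L1)** $\nu I\le a\le\nu^{-1}I$ and $a\in VMO(\Omega)$.

**(L2)** $|b|\in\mathcal E^1_p(\Omega)$ and $c\in\mathcal E^2_p(\Omega)$.

**(B2)** $R=0$ off $\Sigma$, and $\nu\tau\Pi\le\alpha\le\nu^{-1}\tau\Pi$ on $\Sigma$. For $x\in\Gamma$, the mean oscillation of $R$ over $\Gamma\cap B_\rho(x)$ is at most $\omega(\rho)(\tau(x)+\rho)$.

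**(B3)** $\ell$ and $\kappa$ are Lipschitz, and $\ell\cdot\mathbf n\ge\nu$ off $\Sigma_0$.

**(B4)** $\beta$ and $\gamma$ vanish off $\Sigma$, $|\Pi\beta|\in\mathcal E^1_q(\Gamma)$ and $\gamma\in\mathcal E^2_q(\Gamma)$. The functions $\beta\cdot\mathbf n$ and $(|\beta|+|\gamma|)1_{\Sigma\setminus\Sigma_0}$ belong to $\mathcal E^0$.

If $\ell\cdot\mathbf n>0$ wherever $S$ is singular on the tangent space, then the inequality in (B3) holds for all small $\nu$, by compactness.

Condition (B2) is trivial for $R=0$. It also holds for $\alpha=\tau A$ with $0\le\tau\in C^1$ and a uniformly elliptic $A\in VMO$. To see this, take $S=\tau\Pi/(n-1)$, so that $\Sigma=\{\tau>0\}$, and use $|d\tau|\le\omega(h)+\tau/h$ with $h=\sqrt\rho$.

**The spaces.** Fix a small $c_0>0$ with the following property. For $x\in\Sigma$, the ball $B_{20c_0\tau(x)}(x)$ lies in an almost isometric chart, and on its intersection with $\Gamma$ we have $\tau(x)/2\le\tau\le2\tau(x)$ and $S\ge\frac12\nu\tau(x)\Pi$.

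By Vitali's lemma, $\Sigma$ is covered by balls $B_j$ with centres $x_j\in\Sigma$ and radii $r_j=c_0\tau(x_j)$ such that the balls $\frac15B_j$ are disjoint. The balls $8B_j$ have bounded overlap, and $\sum r_j^{n-1}\le C$. Put $k\Delta_j=\Gamma\cap kB_j$, $\Sigma^*=\bigcup2\Delta_j$ and
$$\|h\|_{X_q}=\Big(\sum_jr_j^n\,\langle|h|^q\rangle_{2\Delta_j}^{p/q}\Big)^{1/p}.$$
For $h$ vanishing off $\Sigma^*$, Hölder's inequality and (2.1) give
$$\|h\|_{X_q}\le C\|h\|_{q,\Gamma},\qquad\int_{\{\tau<\delta\}}\tau|h|\le C\delta^s\|h\|_{X_q}. \tag{3.1}$$
We define the Banach spaces
$$Y=\{g_0+\tau h:\ g_0\in W^s_p(\Gamma),\ h=0\text{ off }\Sigma,\ \|h\|_{X_q}<\infty\},$$
$$V=\{u\in W^2_p(\Omega):\ S:d^2u\in Y\},$$
with norms $\|g\|_Y=\inf(|g_0|_s+\|h\|_{X_q})$ and $\|u\|_V=\|u\|_{W^2_p(\Omega)}+\|S:d^2u\|_Y$. Since $S$ is Lipschitz and elliptic on $8\Delta_j$, every $u\in V$ belongs to $W^2_{q,\rm loc}(8\Delta_j)$. So $R:d^2u$ is defined almost everywhere.

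If $S=\Pi/(n-1)$, then $V=V_{p,q}$ and $Y=L^q(\Gamma)$, and with $\ell=0$ our hypotheses are those of [1]. If $S=0$, then $V=W^2_p(\Omega)$ and $Y=W^s_p(\Gamma)$.

**Theorem 3.1.** *Assume (2.1), (L1)–(L2) and (B1)–(B4). Then $(\mathcal L,\mathcal B):V\to L^p(\Omega)\times Y$ is bounded, and for all $u\in V$*
$$\|u\|_V+\|d^2u\|_{X_q}\le C\big(\|\mathcal Lu\|_{p,\Omega}+\|\mathcal Bu\|_Y+\|u\|_{p,\Omega}\big). \tag{3.2}$$
*The constant depends only on $n,p,q,\nu,\Omega$ and on the norms and moduli in the hypotheses. For $b,c,\beta,\gamma$ it depends only on majorants in the stated spaces.*

We need three lemmas. In the first two, we flatten $8\Delta_j$ and dilate by $1/r_j$. The matrices $\alpha/r_j$ are then elliptic and *VMO*, and the matrices $S/r_j$ are Lipschitz, all uniformly in $j$.

**Lemma 3.2.** *Let $h$ vanish off $\Sigma^*$ and $\|h\|_{X_q}<\infty$. There is $w\in W^2_p(\Omega)$, with trace in $W^2_{q,\rm loc}(\{\tau>0\})$, such that $-\alpha:d^2w=\tau h+g'+\tau h'$ and*
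$$\|w\|_{W^2_p}+\|d^2w\|_{X_q}+|g'|_s+\|h'\|_{X_{\tilde q}}\le C\|h\|_{X_q}.$$
*The function $h'$ vanishes wherever $R$ does.*

*Proof.* Write $h=\sum h_j$, where $|h_j|\le|h|1_{2\Delta_j}$, and put $H_j=\langle|h|^q\rangle_{2\Delta_j}^{1/q}$. By (K1), solve $-\alpha:D'^2w_j=\tau h_j$ in the coordinates on $4\Delta_j$, with zero Dirichlet data. Let $\zeta_j$ be a cut-off function equal to $1$ on $2\Delta_j$ and supported in $3\Delta_j$. Then
$$-\alpha:d^2(\zeta_jw_j)=\tau h_j+\alpha:E_j,$$
where $E_j$ is linear in $w_j$ and $dw_j$. In the dilated variables, $\|r_j^{-2}w_j\|_{W^2_q}+\|E_j\|_{W^1_q}\le CH_j$.

By (2.2) and the trace theorem, $\zeta_jw_j$ and $S:E_j$ have extensions supported in $4B_j$ whose norms in $W^2_p(\Omega)$ and $W^1_p(\Omega)$, respectively, are at most $Cr_j^{n/p}H_j$. Also $\langle|E_j|^{\tilde q}\rangle_{3\Delta_j}^{1/\tilde q}\le CH_j$. Let $w$ be the sum of the extensions of $\zeta_jw_j$, and put $g'=\sum S:E_j$ and $\tau h'=\sum R:E_j$. Bounded overlap gives the estimate. ∎

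**Lemma 3.3.** *Let $m\in\{q,\tilde q\}$. Let $u\in W^2_p(\Omega)$ belong to every $W^2_{q,\rm loc}(8\Delta_j)$ and satisfy $-\alpha:d^2u=G+\tau h$, where $h=0$ off $\Sigma$. Then*
$$\|d^2u\|_{X_m}\le C\big(\|u\|_{W^2_p}+|G|_s+\|h\|_{X_m}\big).$$

*Proof.* Extend $G$ to $W^1_p(\Omega)$. In the dilated chart put $U=r_j^{-2}(u-l_j)$, with $l_j$ affine and chosen so that $\|U\|_{W^2_p(B_4^+)}\le C\|D^2U\|_{p,B_4^+}$. On $B_4'=B_4\cap\{x_n=0\}$ the equation reads
$$A:D'^2U=K+F,\qquad A=\alpha/r_j,$$
where the constant $K$ is the mean of $-G/r_j$. The Poincaré and trace inequalities give
$$\sum_jr_j^n\big(\|F\|_{m,B_4'}+\|U\|_{m,B_4'}\big)^p\le C\big(\|u\|_{W^2_p}+|G|_s+\|h\|_{X_m}\big)^p.$$
By (K1), it remains to show that $|K|\le C(\|F\|_m+\|U\|_m)$.

We may assume $K\ge0$. Subtract from $U$ the solution with right-hand side $F$ and zero Dirichlet data. The difference $U_1$ satisfies $A:D'^2U_1=K$ and lies in $W^2_{n,\rm loc}$. By the local maximum principle [11, Theorem 9.20], $\sup_{B_2'}U_1\le C\|U_1\|_m$. Choose $y_0\in B_1'$ with $|U_1(y_0)|\le C\|U_1\|_m$. The function $U_1-K|y-y_0|^2/C$ is a subsolution, so $U_1(y_0)\le\sup_{B_2'}U_1-K/C$. This bounds $K$. ∎

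**Lemma 3.4.** *Assume (L1) and (B1). Let $\ell$ be Lipschitz with $\ell\cdot\mathbf n\ge\nu$ on all of $\Gamma$, and let $\lambda\ge0$. Every solution $u\in W^2_p(\Omega)$ of*
$$-a:D^2u=f\in L^p(\Omega),\qquad-S:d^2u+\ell\cdot Du+\lambda u=g\in W^s_p(\Gamma)$$
*satisfies $\|u\|_{W^2_p}\le C(\|f\|_p+|g|_s+\|u\|_{p,\Omega})$, with $C$ independent of $\lambda$. For large $\lambda$ the problem is uniquely solvable.*

*Proof.* Take a smooth partition of unity subordinate to boundary charts. For each of its members $\zeta$, the function $\zeta u$ has boundary datum
$$\zeta g-2\,d\zeta\cdot S\,du+(\ell\cdot D\zeta-S:d^2\zeta)u.$$
In the chart, the Christoffel symbols add a Lipschitz tangential field to $\ell$. We extend the coefficients to the half-space by convex combination with constant ones.

Summing (2.4) over the charts gives
$$|S\,du|_s\le\varepsilon(|g|_s+\|u\|_{W^2_p})+C_\varepsilon\|u\|_{p,\Gamma}.$$
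Then (2.5) and interpolation give
$$|u|_{1+s}\le C(\|f\|_p+|g|_s)+\varepsilon\|u\|_{W^2_p}+C_\varepsilon\|u\|_{p,\Omega}.$$
The estimate follows from (K1).

Compactness and uniqueness for the Dirichlet problem imply
$$\|u\|_{p,\Omega}\le\varepsilon\|u\|_{W^2_p}+C_\varepsilon\big(\|f\|_p+\|u\|_{W^{-1}_p(\Gamma)}\big).$$
The boundary condition gives $\lambda\|u\|_{W^{-1}_p(\Gamma)}\le C(|g|_s+\|u\|_{W^2_p})$. Hence $\|u\|_{W^2_p}\le C(\|f\|_p+|g|_s)$ for large $\lambda$. This holds uniformly for the matrices $S+\eta\Pi$, $0\le\eta\le1$. For $\eta>0$ and smooth data, (K2) supplies a solution. Let $\eta\to0$ and then use the density of smooth data. ∎

*Proof of Theorem 3.1.*

*Step 1. Reductions.* Lemma 3.3 with $R=0$ gives $\|d^2u\|_{X_q}\le C\|u\|_V$. In particular, $\|u\|_V$ controls the $W^2_q$-norm on the finitely many $2\Delta_j$ that meet $\Sigma_0$. The estimates of the lower-order terms in the proof of [1, Theorem 3.1] therefore give
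$$\big\||b||Du|+|cu|\big\|_{p,\Omega}+\big\||\Pi\beta||du|+|\beta\cdot\mathbf n||\partial_{\mathbf n}u|+|\gamma u|\big\|_{q,\Gamma}\le\varepsilon\|u\|_V+C_\varepsilon\|u\|_{p,\Omega}. \tag{3.3}$$
Indeed, one splits each coefficient into a bounded part and a small part and applies the Sobolev, trace or Orlicz embedding. Off $\Sigma_0$ only the trace embedding of $W^1_p(\Omega)$ is used.

By (3.1), the pair $(\mathcal L,\mathcal B)$ is bounded and these terms are compact, as is $\kappa u$. The term $(\nu-\ell\cdot\mathbf n)_+\partial_{\mathbf n}u$ vanishes off $\Sigma_0$ and is of the same type. So we may assume that $b,c,\beta,\gamma,\kappa$ vanish and that $\ell\cdot\mathbf n\ge\nu$ everywhere.

Let $\mathcal D=\|\mathcal Lu\|_p+\|\mathcal Bu\|_Y$. Subtracting the function of Lemma 3.2, we obtain $v=u-w$ with $\mathcal Bv=g_0+\tau h_0$, where $h_0=0$ off $\Sigma$ and
$$\|w\|_{W^2_p}+\|\mathcal Lv\|_p+|g_0|_s+\|h_0\|_{X_{\tilde q}}\le C\mathcal D.$$
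By Lemma 3.3,
$$\|d^2v\|_{X_{\tilde q}}\le C(\mathcal D+\|v\|_{W^2_p}). \tag{3.4}$$

*Step 2. Smoothing of $R$.* For $\tau(x)>0$, let $\hat R(x)$ be the average of $R$ over $\Gamma$ with a smooth radial weight supported in $B_{c_0\tau(x)/4}(x)$. Put $\tilde R=\Pi\hat R\Pi$ there, and $\tilde R=0$ on $\{\tau=0\}$. Then $\tilde R=0$ off $\Sigma^*$, and (B2) gives
$$|\tilde R|\le C\tau,\qquad|d\tilde R|\le C(\omega(\tau)+\tau),\qquad\langle|R-\tilde R|\rangle_{2\Delta_j}\le Cr_j\,\omega(3r_j). \tag{3.5}$$
Since $d\tau=0$ on $\{\tau=0\}$, it follows that $\tilde S=S+\tilde R\in C^1(\Gamma)$, with a controlled modulus of continuity of $d\tilde S$.

On $4\Delta_j$ the matrix $\tilde S$ differs from an average of $\alpha$ by $O(c_0\tau)$. So $\tilde S\ge\frac14\nu\tau(x_j)\Pi$ there if $c_0$ is small. In particular, $\tilde S\ge0$ on $\Gamma$.

The distribution $\tilde R:d^2v$ coincides with the integrable function defined pointwise on $\Sigma^*$. To check this, multiply a test function by $\chi(\tau/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By (3.5) the error is at most $C\int_{\{0<\tau<2\delta\}}|dv|$, which tends to $0$. Therefore
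$$-\tilde S:d^2v+\ell\cdot Dv=g_0+\tau(h_0+h_1),\qquad h_1=\tau^{-1}(R-\tilde R):d^2v .$$
The proof of Lemma 3.2 applies to the pair $(\tilde S,0)$ in place of $(S,R)$, with the same balls and the same $\tau$, and it gives $h'=0$. We use it to remove $\tau(h_0+h_1)$ and then apply Lemma 3.4 to $\tilde S$. This yields
$$\|v\|_{W^2_p}\le C\big(\mathcal D+\|h_1\|_{X_q}+\|v\|_{p,\Omega}\big). \tag{3.6}$$

*Step 3. Absorption.* By (3.5) and Hölder's inequality, the balls with $r_j\le\delta$ contribute at most $C\omega(3\delta)^{1/q-1/\tilde q}\|d^2v\|_{X_{\tilde q}}$ to $\|h_1\|_{X_q}$. Fix $\delta$ so small that, by (3.4), this part can be absorbed in (3.6).

On each of the finitely many remaining balls, (K1) and the compact embedding in (2.2) give
$$\|d^2v\|_{q,2\Delta_j}\le C\big(\mathcal D+\|Dv\|_{q,\Gamma}+\|v\|_{q,\Gamma}\big)\le C\mathcal D+\varepsilon\|v\|_{W^2_p}+C_\varepsilon\|v\|_{p,\Omega}.$$
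This part can be absorbed too. Hence $\|u\|_{W^2_p}\le C(\mathcal D+\|u\|_{p,\Omega})$. Lemma 3.3 now bounds $\|d^2u\|_{X_q}$, and the boundary condition bounds $\|S:d^2u\|_Y$. ∎

**Remark 3.5.** Replace $S$ by $S_\varepsilon=S+\varepsilon\Pi$, $0<\varepsilon\le1$, keeping $R,\ell,\kappa$ and the products $\tau\beta,\tau\gamma$. The trace of the matrix and the sets $\Sigma,\Sigma_0$ only increase. So (B1)–(B4) hold uniformly, and (3.2) holds in the corresponding spaces $V^\varepsilon,Y^\varepsilon,X_q^\varepsilon$ with a constant independent of $\varepsilon$.

We shall pass to the limit in the following situation. Let
$$-S_\varepsilon:d^2u_\varepsilon=G_\varepsilon+\tau h_\varepsilon,$$
where $u_\varepsilon,G_\varepsilon,h_\varepsilon$ are bounded in $W^2_p(\Omega)$, $W^s_p(\Gamma)$, $X^\varepsilon_q$, respectively, and $h_\varepsilon=0$ off $\Sigma$. On $\Sigma\cap\{\tau>\delta\}$ and for $\varepsilon<\delta$, the radii of the two coverings are comparable. There the norms of $X_q$ and $X_q^\varepsilon$ are equivalent, uniformly in $\delta$.

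Along a sequence $\varepsilon\to0$ we thus have $u_\varepsilon\rightharpoonup u$ in $W^2_p(\Omega)$ and in each $W^2_q(2\Delta_j)$. Also $G_\varepsilon\rightharpoonup G$, and $h_\varepsilon\rightharpoonup h$ in each $L^q(\{\tau>\delta\})$, with $\|h\|_{X_q}<\infty$. By (3.1), $\int_{\{\tau<\delta\}}\tau|h_\varepsilon|\le C(\delta+\varepsilon)^s$. Hence $-S:d^2u=G+\tau h$ and $u\in V$.

**Theorem 3.6.** *Under the hypotheses of Theorem 3.1, the operator $(\mathcal L,\mathcal B):V\to L^p(\Omega)\times Y$ is Fredholm of index zero. It is an isomorphism if*
$$c\ge0,\qquad\ell\cdot\mathbf n\ge0,\qquad\beta\cdot\mathbf n\ge0,\qquad\gamma\ge0,\qquad\kappa\ge\kappa_0>0 .$$

*Proof.* By (3.2) the kernel is finite-dimensional and the range is closed. The index is unchanged by compact terms and along the homotopy $S+tR$, $0\le t\le1$. So it equals the index of the operator in Lemma 3.4 with large $\lambda$. That operator is injective, and it maps $V$ onto $L^p\times Y$ by Lemmas 3.2 and 3.4.

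Under the sign conditions it suffices to prove that the range is dense. Truncate $b,c,\gamma,\Pi\beta$ and $\beta\cdot\mathbf n$ at height $1/\varepsilon$.

Let $g=g_0+\tau h\in Y$ with $g_0$ smooth and $h$ bounded. Such $g$ are dense in $Y$. By (K2), the truncated problem with matrix $\alpha+\varepsilon\Pi$ and data $(0,g)$ has a solution with $|u_\varepsilon|\le\sup|g|/\kappa_0$. The boundary condition shows that $u_\varepsilon\in V^\varepsilon$. Remark 3.5 gives a uniform bound and a limit $u\in V$. The lower-order terms are bounded by (3.3) and converge a.e. along a subsequence, hence weakly. So $(0,g)$ belongs to the range.

For bounded $f$, solve the truncated Dirichlet problems with zero boundary data. The solutions are bounded uniformly by Aleksandrov's estimate [11, Theorem 9.1], and then in $W^2_p$ by (K1) and (3.3). A weak limit has zero trace, so it lies in $V$, and it satisfies $\mathcal Lu=f$. Hence the range is dense. ∎

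**Remark 3.7.** When $\alpha=\tau A$, in particular in the setting of [1], Theorems 3.1, 3.6 and 4.1 hold for $\Gamma\in C^{1,1}$. In this case the cut-off argument of Step 2 shows that $V$ consists of those $u\in W^2_p(\Omega)$ for which $\|d^2u\|_{X_q}<\infty$. This description is invariant under $C^{1,1}$ maps.

In the flow coordinates of a smooth transversal field, $\Gamma$ is a $C^{1,1}$ graph over a smooth hypersurface. So a $C^{1,1}$ diffeomorphism maps $\overline\Omega$ onto a smooth domain. It adds a bounded drift in $\Omega$ and a tangential drift of size $O(\tau)$ on $\Gamma$. It multiplies normal components by a positive Lipschitz factor, and adds bounded multiples of them to the tangential components. Since $\mathcal E^0\subset\mathcal E^1_q(\Gamma)$ under (2.1), all the hypotheses are preserved.

## 4. The quasilinear Venttsel problem

Now $p=n$ and $q=n-1$. We seek a solution, for $\sigma=1$, of
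$$\begin{aligned}-a(x,u):D^2u+\sigma F(x,u,Du)&=0&&\text{in }\Omega,\\ -\alpha(x,u):d^2u+\ell(x)\cdot Du+(1-\sigma)u+\sigma\kappa(x,u)+\sigma\tau H(x,u,Du)&=0&&\text{on }\Gamma.\end{aligned} \tag{4.1}$$
Here $\alpha(x,z)=S(x)+R(x,z)$, and $F,H$ are Carathéodory functions. The following conditions are assumed for $z,z'$ in any bounded interval. The constant $\mu$, the modulus $\omega$ and the nonnegative functions $b,\Phi,\beta,\beta_0,\Theta$ may depend on the interval.

**(A1)** $a(\cdot,z)$ satisfies (L1) with *VMO*-modulus $\omega$, and $|a(x,z)-a(x,z')|\le\omega(|z-z'|)$.

**(A2)** $|F(x,z,\xi)|\le\mu|\xi|^2+b|\xi|+\Phi$, with $b\in\mathcal E^1_n(\Omega)$ and $\Phi\in L^n(\Omega)$.

**(A3)** For some $n_1>n$, we have $b,\Phi\in L^{n_1}$ near the closure of $\{\tau>0\}\setminus\Sigma$.

**(V1)** $S$ and $R(\cdot,z)$ satisfy (B1)–(B2), and $|R(x,z)-R(x,z')|\le\tau(x)\,\omega(|z-z'|)$.

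**(V2)** $\ell$ is as in (B3), $\ell\cdot\mathbf n\ge0$, and $\kappa$ is locally Lipschitz in $(x,z)$.

**(V3)** $H=0$ off $\Sigma$, and
$$\pm H(x,z,\xi)\le\mu|\Pi\xi|^2+\beta|\Pi\xi|+\beta_0(\pm\xi\cdot\mathbf n)_++\Theta,$$
where $\beta\in\mathcal E^1_{n-1}(\Gamma)$, $\ \beta_0,\ \beta1_{\Sigma\setminus\Sigma_0}\in\mathcal E^0$ and $\Theta\in L^{n-1}(\Gamma)$.

Condition (A3) is void when $\alpha=\tau(x)A(x,z)$. With $\tau\equiv1$, $\ell=0$ and $\kappa=0$, the hypotheses of [1, Theorem 4.6] imply ours, and (4.1) is the family considered there.

**Theorem 4.1.** *Assume (A1)–(A3) and (V1)–(V3). Suppose that all solutions $u\in V$ of (4.1), $0\le\sigma\le1$, satisfy $\sup|u|\le M_0$. Then (4.1) with $\sigma=1$ has a solution in $V$.*

Let $(4.1)_\varepsilon$ be the problem with $\alpha+\varepsilon\Pi$ in place of $\alpha$, and with $F,H$ truncated at the levels $\pm1/\varepsilon$. It satisfies our hypotheses uniformly in $\varepsilon$. For (A3), note that the enlarged set $\Sigma$ contains the original set $\{\tau=0\}$. In the next two proofs, $S,\tau,\Sigma,\alpha$ refer to this regularized problem.

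**Lemma 4.2.** *Let $u\in V_{2n,2n}$ solve $(4.1)_\varepsilon$, with $|u|\le M_0+1$. Then $\|u\|_{C^{0,\lambda}(\overline\Omega)}\le C$, where $\lambda>0$ and $C$ do not depend on $u,\varepsilon,\sigma$.*

*Proof.*

*Step 1. Removal of the quadratic terms.* Let $\Psi(t)=(1-e^{-Kt})/K$ with $K=1+\mu/\nu$. For bounded constants $k$, the functions $v=\Psi(\pm(u-k))$ satisfy
$$\begin{aligned}a:D^2v&\le b|Dv|+C\Phi,\\ \alpha:d^2v&\le\ell\cdot Dv+C+\tau1_\Sigma\big(\beta|dv|+\beta_0(\partial_{\mathbf n}v)_++C\Theta\big).\end{aligned} \tag{4.2}$$
By the usual iteration of (K3), it suffices to bound
$$M=\sup_{x,y\in\Gamma}\frac{u(x)-u(y)}{|x-y|^\lambda}$$
for one small $\lambda$. We may assume $M>0$. As $u\in C^1$, the supremum is attained at some $x_0\neq y_0$. Put $r=|x_0-y_0|$ and $m=Mr^\lambda=u(x_0)-u(y_0)$.

We derive a contradiction when $\lambda$ is small and $M$ is large. The letter $\delta$ denotes various quantities that tend to zero as $\lambda\to0$ and $M\to\infty$, uniformly in $u,\varepsilon,\sigma$. For instance, $r\le\delta$ and $r/m\le\delta$.

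*Step 2. The points $x_0,y_0$ are almost extremal for $u$.* Let $\mathfrak m(\rho)=\sup_{\Omega\cap B_\rho(y_0)}(u-u(x_0))_+$. On $\Gamma\cap B_\rho(y_0)$ we have $u-u(x_0)\le M(\rho^\lambda-r^\lambda)$. So (K3) gives $\theta\in(1/2,1)$ and $\rho_0>0$ such that
$$\mathfrak m(\rho)\le\theta\,\mathfrak m(4\rho)+M\big((4\rho)^\lambda-r^\lambda\big)+C\rho,\qquad r\le\rho\le\rho_0 .$$
Define $\lambda_0$ by $4^{2\lambda_0}\theta=1$, and let $\lambda\le\lambda_0$ and $L=100n$. Iteration yields
$$\mathfrak m(2Lr)\le m\sum_{j\ge0}\theta^j\big((2L\cdot4^{j+1})^\lambda-1\big)+Cr^{\lambda_0}\le C(\lambda+M^{-1})m .$$
The same argument applies to $u(y_0)-u$. Hence the functions
$$v_+=m^{-1}\Psi\big(u(x_0)+\delta m-u\big),\qquad v_-=m^{-1}\Psi\big(u-u(y_0)+\delta m\big)$$
are nonnegative in $\Omega\cap B_{2Lr}(y_0)$, and
$$v_++v_-\ge c_1>0,\qquad v_+(x_0)=v_-(y_0)\le\delta. \tag{4.3}$$

Use geodesic coordinates on $\Gamma$ centred at $y_0$, together with the distance to $\Gamma$, and dilate by $1/r$. We keep the names of the coefficients and put $\hat\tau=\tau/r$. This function has a bounded Lipschitz constant in the new variables. Each $v=v_\pm$ satisfies (2.3) in $B_L^+$, and on $B'_L$ it satisfies
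$$r^{-1}\alpha:D'^2v\le\ell\cdot Dv+\delta+\hat\tau1_\Sigma\big(\beta|D'v|+\beta_0(\partial_{\mathbf n}v)_++\Theta\big). \tag{4.4}$$
By scaling and absolute continuity of the integral,
$$\|b\|_n+\|\Phi\|_n+\|\beta\|_{n-1}+\|\beta_0\|_{n-1}+\|\Theta\|_{n-1}\le\delta .$$

*Step 3. A contact estimate and a barrier.* Let $O\subset B_L^+$ be a cylinder or a spherical cap with its base on $\{x_n=0\}$. Let $\psi$ be smooth with $a:D^2\psi\ge0$. Suppose that $v-\psi\ge0$ on the rest of $\partial O$, and that $\min(v-\psi)\le-c<0$. For small $\eta>0$ let $\mathcal C$ be the set of points of the base where
$$v<\psi,\qquad|D'(v-\psi)|\le\eta,\qquad\partial_{\mathbf n}(v-\psi)\le\eta,\qquad D'^2(v-\psi)\ge0 .$$
If $\|b\|_n+\|\Phi\|_n$ is small in terms of $\psi$ and $\eta$, then
$$\int_{\mathcal C}\det D'^2(v-\psi)\ge c(n)\eta^{n-1}. \tag{4.5}$$

Indeed, for $|\xi|<\eta$ the minimum of $v-\psi-\xi\cdot x$ is attained in $O$ or in the open base. At almost every interior contact point, $D^2(v-\psi)\ge0$ and $a:D^2(v-\psi)\le Cb+\Phi$. By the area formula, the corresponding slopes have measure at most $C\|b+\Phi\|_n^n$. So at least half of the slopes have their contact point on the base. Their projections to $\mathbb R^{n-1}$ have measure at least $c(n)\eta^{n-1}$, and the area formula on the base gives (4.5).

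For small $h$ we also use
$$O_h=\{|x'|<1,\ 0<x_n<h\},\qquad\psi_0=\frac{x_n}h+\frac{x_n^2}{h^2}-3|x'|^2 .$$
We have $a:D^2\psi_0\ge0$. Moreover $\psi_0\le-1$ on the lateral surface and $\psi_0\le2$ on the top.

By (4.3), one of $v_\pm$ is at least $c_1/2$ on half of $B_{1/8}(e_n)$. Call it $v^*$. Applying (K3) along chains of balls, we find $c_2=c_2(h)\in(0,1)$ such that, for small $\delta$,
$$v^*\ge3c_2\quad\text{on }\{|x'|\le4,\ x_n=h\}. \tag{4.6}$$
When we use $O_h$ for $v_+$ or $v_-$, we move the origin to $x_0$ or $y_0$, respectively.

*Step 4.* We distinguish three cases, using a large constant $T$ that is fixed in the first of them.

*Case 4a: $\hat\tau(0)\ge T$ and $B_L'$ meets $\Sigma$.* For large $T$, the matrix $A=\alpha/\tau$ is uniformly elliptic on $B_L'$. Since $\ell\cdot\mathbf n\ge0$, (4.4) gives
$$A:D'^2v\le\beta_1\big(|D'v|+(\partial_{\mathbf n}v)_+\big)+\Theta_1, \tag{4.7}$$
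where $\|\beta_1\|_{n-1}\le\delta+C/T$ and $\|\Theta_1\|_{n-1}\le\delta$.

Let $Q_\rho\subset\mathbb R^{n-1}$ be the centred cube of side $\rho$. We claim that there are $\delta_0,K_1,c_3>0$ with the following property. If $v\ge0$ satisfies (2.3) and (4.7), and the norms of $b,\Phi,\beta_1,\Theta_1$ are at most $\delta_0$, then
$$\inf_{Q_3}v\le1\quad\Longrightarrow\quad|\{v\le K_1\}\cap Q_1|\ge c_3. \tag{4.8}$$

To prove it, take $Z=-e_n/2$, $O=B_{3\sqrt n}(Z)\cap\mathbb R^n_+$ and $\psi=K_2\big(|x-Z|^{-k}-(3\sqrt n)^{-k}\big)$. For large $k$ we have $a:D^2\psi\ge0$ in $O$, and $A:D'^2\psi\ge0$ on the base outside $Q_1$. Choose $K_2$ so that $\psi\ge2$ on $Q_3$. On $\mathcal C$ we then have
$$0\le A:D'^2(v-\psi)\le C(\beta_1+\Theta_1+1_{Q_1}).$$
So (4.5) gives (4.8), with $K_1=\max\psi$.

The hypotheses of the claim are preserved when we pass to a smaller cube, rescale, and divide $v$ by a number greater than one. The Calderón–Zygmund iteration [6, Lemmas 4.2 and 4.6] therefore gives $|\{v>t\}\cap Q_4|\le Ct^{-c}$ whenever $\inf_{Q_4}v\le1$.

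Fix $T$ with $C/T\le\delta_0/2$, and apply this to $v_\pm/\sqrt\delta$. Both sets $\{v_\pm\ge c_1/2\}\cap Q_4$ then have small measure. This contradicts (4.3).

*Case 4b: $\hat\tau(0)<T$.* On $B_L'$ we now have $|\alpha|/r\le C_T$ and $\tau<\nu$, so $\ell\cdot\mathbf n\ge\nu$. By (4.3) and (4.6), estimate (4.5) applies to $v=v^*$ in $O_h$, with $\psi=c_2(1+\psi_0)$ and a small $\eta\le c_2$.

On $\mathcal C$ we have $|D'v|\le7c_2$ and $\partial_{\mathbf n}v\le c_2(1-1/h)<0$. Hence (4.4) gives
$$0\le r^{-1}\alpha:D'^2(v-\psi)\le c_2(C_T'-\nu/h)+\delta+C\hat\tau1_\Sigma(\beta+\Theta).$$
Fix $h$ with $\nu/h\ge C'_T+1$, and let $\delta<c_2$. Then almost every point of $\mathcal C$ lies in $\Sigma$. There $\alpha\ge c\tau I$, so $\det D'^2(v-\psi)\le C(\beta+\Theta)^{n-1}$. This contradicts (4.5).

*Case 4c: $B'_L$ does not meet $\Sigma$.* Here $\alpha=S$, $H=0$ and $\ell\cdot\mathbf n\ge\nu$. The trace of $u$ is $C^2$ by Schauder theory, since $S\ge\varepsilon\Pi$. By (A3), the rescaled $b,\Phi$ have $L^{n_1}$-norms at most $\delta$.

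We first work in the original variables. Extremality of the pair gives $|du|\le\lambda m/r$ at $x_0$ and $y_0$. For $1\le i\le n$, move these points along geodesics with velocities $S(x_0)^{1/2}e_i$ and $S(y_0)^{1/2}e_i$. The accelerations are bounded, and the velocities differ by at most $\|S(x_0)-S(y_0)\|^{1/2}\le C\sqrt r$. So the second derivative of $M|x-y|^\lambda$ along this motion is at most $C\lambda m/r$. Summing over $i$, we obtain
$$(S:d^2u)(x_0)-(S:d^2u)(y_0)\le C\lambda m/r .$$
By the boundary condition, in the dilated variables this becomes
$$(\ell\cdot\mathbf n)(x_0)\,D_nv_+(x_0)+(\ell\cdot\mathbf n)(y_0)\,D_nv_-(y_0)\le\delta. \tag{4.9}$$

Next, each $v=v_\pm$, with the origin at its own point, satisfies
$$v(x',0)\ge v(0)+\xi\cdot x'-\delta|x'|^2,\qquad|x'|\le1,$$
for some $|\xi|\le\delta$. For $v_-$ and $|x'|\le1/4$ this follows from $u(y)\ge u(x_0)-M|x_0-y|^\lambda$, which is an equality at $y_0$. For $|x'|\ge1/4$ it follows from $v\ge0$ and (4.3). The argument for $v_+$ is symmetric.

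Thus on $\partial O_h$, with equality at the origin,
$$v\ge v(0)+\xi\cdot x'+2\delta(\psi_0-3x_n/h),\qquad v^*\ge v^*(0)+\xi\cdot x'+c_2\psi_0 .$$
Apply (K4) to the differences. We get $D_nv(0)\ge-\delta$ for both functions, and $D_nv^*(0)\ge c_2/h-\delta$. This contradicts (4.9).

The constants are chosen in the order $T$, $h$, $\lambda$, and finally the lower bound for $M$. Hence $M\le C$. ∎

**Lemma 4.3.** *Under the assumptions of Lemma 4.2, the norms $\|u\|_{V^\varepsilon}$, $\|F(\cdot,u,Du)\|_n$ and $\|H(\cdot,u,Du)\|_{X^\varepsilon_{n-1}}$ are bounded independently of $u,\varepsilon,\sigma$.*

*Proof.* The boundary condition shows that $N=\|u\|_{V^\varepsilon}$ is finite. By Lemma 4.2, the coefficients $a(x,u(x))$ and $R(x,u(x))$ satisfy (L1) and (B2) with uniform moduli. Write $X=X^\varepsilon_{n-1}$. From (3.1)–(3.3) and Remark 3.5 we obtain
$$N\le C\big(1+\|Du\|_{2n,\Omega}^2+\big\||du|^2\big\|_X\big). \tag{4.10}$$

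On a Lipschitz piece of dimension $k$ and size $\rho$, the Gagliardo–Nirenberg inequality reads
$$\|Du\|_{2k}^2\le C\operatorname{osc}u\,\|D^2u\|_k+C\rho^{-1}(\operatorname{osc}u)^2 .$$
Apply it on small pieces of $\Omega$, and on pieces of $2\Delta_j$ whose size is a small multiple of $r_j$. By Lemma 4.2, for all $\eta,\eta'>0$,
$$\|Du\|^2_{2n,\Omega}\le\eta'N+C_{\eta'},$$
$$\|du\|_{2(n-1),2\Delta_j}^2\le\eta\|d^2u\|_{n-1,2\Delta_j}+C_\eta r_j^{-1}\big(\operatorname{osc}_{2\Delta_j}u\big)^2 .$$
By Morrey's inequality, the last term is at most $C_\eta\|Du\|_{2n,\Omega\cap2B_j}^2$. Since $\|h\|_X^n$ is comparable to $\sum_j\|h\|^n_{n-1,2\Delta_j}$, we get
$$\big\||du|^2\big\|_X\le C\eta N+C_\eta\|Du\|^2_{2n,\Omega}.$$
Choose first $\eta$ and then $\eta'$. Now (4.10) bounds $N$, and the other two bounds follow. ∎

*Proof of Theorem 4.1.* Consider solutions $u_\varepsilon$ of $(4.1)_\varepsilon$ with $|u_\varepsilon|\le M_0+1$ and parameters $\sigma_\varepsilon\to\sigma$, as $\varepsilon\to0$. Lemma 4.3 allows us to use Remark 3.5. Along a subsequence, $u_\varepsilon\to u\in V$ uniformly, and $Du_\varepsilon\to Du$ a.e. in $\Omega$ and on $\Gamma$. The principal coefficients converge uniformly. The truncated lower-order terms converge a.e., which identifies their weak limits. So $u$ solves (4.1).

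It follows that for small $\varepsilon$ no solution of $(4.1)_\varepsilon$ has $\sup|u|=M_0+1$. Fix such an $\varepsilon$, and let $F_\varepsilon,H_\varepsilon$ be the truncations. For $w\in C^1(\overline\Omega)$, let $u=\mathcal T_\sigma w\in V_{2n,2n}$ solve
$$-a(x,w):D^2u=-\sigma F_\varepsilon(x,w,Dw),$$
$$-(\alpha(x,w)+\varepsilon\Pi):d^2u+\ell\cdot Du+u=\sigma\big(w-\kappa(x,w)-\tau H_\varepsilon(x,w,Dw)\big).$$
By (K2) the linear operator on the left is invertible. It depends continuously, in the operator norm, on $w\in C(\overline\Omega)$. Hence $\mathcal T_\sigma$ is a continuous compact homotopy in $C^1(\overline\Omega)$, and $\mathcal T_0=0$.

By Lemma 4.2, the fixed points with $|u|\le M_0+1$ form a precompact subset of $C(\overline\Omega)$. They therefore satisfy $\|u\|_{C^1}<K_\varepsilon$ for some $K_\varepsilon$. So no fixed point lies on the boundary of the set
$$\{\sup|w|<M_0+1,\ \|w\|_{C^1}<K_\varepsilon\}.$$
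The Leray–Schauder degree gives a fixed point of $\mathcal T_1$ in this set. Letting $\varepsilon\to0$ completes the proof. ∎

**Remark 4.4.** The assumed bound for $\sup|u|$ can be replaced by sign conditions. Suppose that for $\pm z\ge z_0>0$ we have $\pm\kappa>0$, and that the upper bounds for $\mp F$ and $\mp H$ in (A2) and (V3) hold with $\Phi=\Theta=0$. If $u$ solves $(4.1)_\varepsilon$, then $(\pm u-z_0)_+^3$ is a subsolution of a linear problem of the type in (K2). Hence $|u|\le z_0$, and the proof above gives a solution in $V$.

## 5. Concluding remarks and open problems

**1.** The class $C^1$ in (B1) cannot be replaced by $C^{0,1}$, even for the Laplacian.

**Proposition 5.1.** *Let $1<p<\infty$, and let $\Gamma$ contain a flat piece. There is a Lipschitz field $S\ge0$ for which the estimate*
$$\|u\|_{W^2_p}\le C\big(\|\Delta u\|_p+|\partial_{\mathbf n}u-S:d^2u|_s+\|u\|_p\big)$$
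*fails on $C^\infty(\overline\Omega)$. If $p\ne2$, the field can be taken to be a scalar multiple of $\Pi$.*

*Proof.* Let $\Omega$ coincide with $\{x_n>0\}$ near the origin. It suffices to define $S$ there.

If $p\ne2$, put $y=x_1$, $\mu=2-2/p$ and
$$U=\operatorname{Re}(x_n+iy)^\mu,\qquad S=\frac{\tan(\pi\mu/2)}{1-\mu}\,|y|\,\Pi .$$
The constant factor is positive. On $\{x_n=0\}$ we have $U=|y|^\mu\cos(\pi\mu/2)$ and $\partial_{\mathbf n}U=-\mu|y|^{\mu-1}\sin(\pi\mu/2)$. Hence $\partial_{\mathbf n}U=S:d^2U$ for $y\ne0$.

If $p=2$, put $y=(x_1,x_2)$ and $\mu=1/2$. Let $U(y,x_n)$ be the Poisson extension of $|y|^{1/2}$. Then $\partial_{\mathbf n}U=c|y|^{-1/2}$ for a constant $c$. With $e=y/|y|$, take
$$S=|y|\big(k_1\,e\otimes e+k_2(\Pi-e\otimes e)\big),\qquad k_1,k_2>0,\qquad k_2/2-k_1/4=c .$$
Again $\partial_{\mathbf n}U=S:d^2U$ for $y\ne0$.

In both cases $U$ is harmonic and homogeneous of degree $\mu$, and $\int|D^2U|^p$ diverges logarithmically at $\rho=|(y,x_n)|=0$. Let $x''$ denote the remaining variables, if there are any. Put
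$$u_\varepsilon=\zeta(x'')\,\chi(\rho)\big(1-\chi(\rho/\varepsilon)\big)U,$$
where $\zeta,\chi$ are cut-off functions with small supports, equal to $1$ near $0$. Then $\|D^2u_\varepsilon\|_p\to\infty$.

The inner cut-off produces an interior error $\varepsilon^{\mu-2}f_0((y,x_n)/\varepsilon)\zeta$ and a boundary error $\varepsilon^{\mu-1}g_0(y/\varepsilon)\zeta$, with smooth compactly supported $f_0,g_0$. By the choice of $\mu$ they are bounded in $L^p$ and $W^s_p$, respectively. The errors from the outer cut-off do not depend on $\varepsilon$. Those from $\zeta$ are uniformly bounded in $\Omega$ and uniformly Lipschitz on $\Gamma$. So the right-hand side stays bounded. ∎

**2.** Rough coefficients cannot in general be allowed where the degeneration is partial. On a flat piece let $\alpha=m(x_2)\,e_1\otimes e_1$, where $m$ is continuous, $1\le m\le2$, and $m$ belongs to $W^s_p$ on no interval. Suppose that a harmonic function $u\in W^2_p$ satisfies $-mD_1^2u+\partial_{\mathbf n}u=g$ with $g$ smooth.

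Integrate against a test function $\chi$ of the tangential variables other than $x_2$. The function $w(x_2)=\int uD_1^2\chi$ lies in $W^1_p$, and $mw\in W^s_p$. Near a point where $w\ne0$ this would give $m\in W^s_p$. So $w\equiv0$, and $D_1^2u=0$ on the flat piece.

By reflection, the second differences of $g=\partial_{\mathbf n}u$ in $x_1$ must then be real analytic. Hence for general smooth $g$ there is no solution in $W^2_p$, although $\alpha$ is continuous.

**3.** Two questions remain open for partial degeneration. We do not know whether (A3) can be dropped; it enters only through (K4) in Case 4c. We also do not know whether $S$ may depend on $u$.
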